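\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{titlesec}

\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}

\theoremstyle{plain}
\newtheorem{PropSub}[subsection]{Proposition}
\newtheorem{LemSub}[subsection]{Lemma}
\newtheorem{CorSub}[subsection]{Corollary}
\newtheorem{ThmSub}[subsection]{Theorem}

\theoremstyle{definition}
\newtheorem{DefSub}[subsection]{Definition}
\newtheorem{ExaSub}[subsection]{Example}
\newtheorem{RemSub}[subsection]{Remark}

\DeclareMathOperator{\Ev}{Ev}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\BornMeas}{\textnormal{\textbf{BornMeas}}}
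\newcommand{\subs}{\subseteq}
\newcommand{\lt}{\leqslant}
\newcommand{\gt}{\geqslant}

\begin{document}

\title{\large \textbf{Banach spaces as algebras of vector-valued integration}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lucyshyn-Wright showed that a Banach space with enough Pettis integrals is an algebra of his monad $\MM$ of signed measures. We replace this hypothesis by a weaker one, which under Martin's axiom is also necessary: a Banach space is then an $\MM$-algebra exactly when it is the limit of a countably directed family of its quotients of density at most $\cc$. In ZFC we prove that every Banach space of density $\aleph_1$ is an $\MM$-algebra, and that some Banach space of density $\cc^+$ is not one for any sigma-algebra. The case of density $\cc$ is undecidable, if a measurable cardinal is consistent. We also construct in ZFC a nonzero Banach $\MM$-algebra, standard as a Borel space, whose integrals are preserved by no nonzero functional.
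\end{abstract}

\section{Introduction}

Once a familiar operation has been given an equational axiomatization, two questions arise. Which objects carry a model of the axioms? And is every model of the kind that suggested them? We take up both questions, for Banach spaces, in the theory of vector-valued integration introduced by Lucyshyn-Wright \cite{LW}.

That theory is expressed by a monad $\MM = (M,\delta,\kappa)$ on sets carrying a sigma-algebra and a bornology, where $MX$ consists of the finite signed measures on $X$ with bounded support. An algebra $c:MX \rightarrow X$ is a vector space in which every bounded measurable map $f$ has integrals $\int f\;d\mu = c \circ Mf(\mu)$. The main theorem on Banach spaces in \cite[13.6, 13.7]{LW} says that $X$ is an $\MM$-algebra if all bounded weakly measurable maps into $X$ have Pettis integrals, and in particular if $X$ is separable or reflexive. This leaves out spaces as familiar as $C[0,\omega_1]$ and $\ell^\infty$, which lack some Pettis integrals \cite{E,FT}. It also leaves open whether some other choice of sigma-algebra might make every Banach space an algebra.

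A Pettis integral is a vector which gives the right answer when tested by each functional. We test instead by a family $\T$ of operators into \textit{small} Banach spaces, where the right answer is a Bochner integral. Here small means that the density is a \textit{Kunen cardinal}. Every space of density at most $\aleph_1$ is small, and under Martin's axiom (MA) so is every space of density at most $\cc = 2^{\aleph_0}$. We show that a Banach space with enough $\T$-integrals is an $\MM$-algebra; the theorem of \cite{LW} is the case $\T = X^*$. In the other direction, we show that a Banach space which is an $\MM$-algebra, for any sigma-algebra at all, is the limit of a countably directed family of its quotients of density at most $\cc$. When $\cc$ is a Kunen cardinal the two conditions coincide. This gives a characterization of the Banach spaces that are $\MM$-algebras in which no measures appear (Theorem \ref{thm:main}).

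It also allows us to find how large a space must be in order to fail (Corollary \ref{thm:density}). Every Banach space of density at most $\aleph_1$ is an $\MM$-algebra, whereas some space of density $\cc^+$ is not. Neither bound can be improved in ZFC. The spaces of density at most $\cc$ are all algebras under MA, but not if there is a real-valued measurable cardinal below or equal to $\cc$. So the characterization itself cannot be proved in ZFC, unless measurable cardinals are inconsistent.

The second question has a negative answer, with no set-theoretic hypothesis. In Theorem \ref{thm:exotic} we construct a nonzero Banach $\MM$-algebra, whose sigma-algebra is standard Borel, in which the equation
$$\varphi\left(\int f\;d\mu\right) = \int \varphi \circ f\;d\mu$$
holds identically for no measurable bounded functional $\varphi$ other than $0$. The axioms of \cite{LW} therefore admit integrals which are not weak integrals with respect to any family of functionals. The open unit ball of this space gives a similar example for the Giry monad \cite{G}.

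Monadic integration has since been developed over other base categories by Lucyshyn-Wright \cite{LW2} and Peterseim \cite{Pe}, both of whom relate it to integrals of Pettis type. We know of no earlier result on either of our two questions for $\MM$ beyond those in \cite{LW}. Several of our tools are borrowed. Kunen cardinals go back to \cite{Ku}, and their bearing on measurability in Banach spaces was studied by Talagrand \cite{T} and by Avil\'es, Plebanek and Rodr\'iguez \cite{APR}. The two-valued measures in \S\ref{sec:nec} are used as in Edgar's proof that the Pettis integral property implies weak realcompactness \cite{E}. Lemma \ref{thm:uncomplemented} adapts Whitley's proof that $c_0$ is not complemented in $\ell^\infty$ \cite{W}. The obstruction behind \S\ref{sec:exotic} is Blackwell's theorem that no Borel function identifies limits in probability \cite{Bl}.

We work in ZFC and state any further hypothesis where it is used. Banach spaces are real, and operators are bounded and linear.

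\section{The monad: $\MM$-structures on a Banach space}

\begin{DefSub}
We recall the setting of \cite{LW}. An object $X$ of $\BornMeas$ is a set with a sigma-algebra $\sigma X$ and a bornology; morphisms are measurable and send bounded sets to bounded sets. A finite signed measure on $X$ is \textit{supported by} $B \subs X$ if it is the direct image of a measure on the trace sigma-algebra of $B$, or equivalently if it vanishes on every measurable set disjoint from $B$. For bounded $B$, these measures form a Banach space $M(B,X)$ under the total variation norm, and $MX$ is the union of these spaces. Its bornology is generated by their balls, and its sigma-algebra by the maps $\Ev_E:\mu \mapsto \mu(E)$. The map $Mf$ takes direct images along $f$, the unit $\delta$ assigns Dirac measures, and
$$(\kappa_X(\M))(E) = \int \Ev_E\;d\M\;.$$
An \textit{$\MM$-algebra} is a morphism $c:MX \rightarrow X$ with $c \circ \delta_X = 1_X$ and $c \circ Mc = c \circ \kappa_X$.
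\end{DefSub}

\begin{RemSub} \label{rem:facts}
We use the following results of \cite{LW}. The triple $\MM$ is a monad (9.1). Every algebra is a vector space under $ax + by := c(a\delta_x + b\delta_y)$, these operations are measurable, and $c$ is linear (10.6, 10.7, 11.4). The integral $\int f\;d\mu := c \circ Mf(\mu)$ is linear in the morphism $f$ (12.10). The real line is an algebra under the Lebesgue integral (12.1).
\end{RemSub}

\begin{DefSub}
An \textit{$\MM$-structure} on a Banach space $X$ is a sigma-algebra on $X$ together with a linear map $c:MX \rightarrow X$ making $X$, with its norm bornology, an $\MM$-algebra. Linearity of $c$ says exactly that the vector space operations of \ref{rem:facts} are the given ones.
\end{DefSub}

\begin{LemSub} \label{thm:transfer}
Let $X$ be a Banach space with a sigma-algebra. Let $T_i:X \rightarrow Z_i$ be measurable operators, separating the points of $X$, into Banach spaces with $\MM$-structures $c_i$. If $c:MX \rightarrow X$ is a measurable map with $T_i \circ c = c_i \circ MT_i$ for all $i$, then $c$ is an $\MM$-structure.
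\end{LemSub}
\begin{proof}
Each $T_i \circ c$ is linear, so $c$ is linear. For bounded $B$, each $T_i \circ c$ is continuous on $M(B,X)$, so $c$ has closed graph there and is bounded. Hence $c$ is a morphism. Finally, $T_i \circ c \circ \delta_X = c_i \circ \delta_{Z_i} \circ T_i = T_i$, and
$$T_i \circ c \circ \kappa_X = c_i \circ \kappa_{Z_i} \circ MMT_i = c_i \circ Mc_i \circ MMT_i = c_i \circ M(T_i \circ c) = T_i \circ c \circ Mc\;.$$
Since the $T_i$ separate points, both laws follow.
\end{proof}

\begin{LemSub} \label{thm:jordan}
Let $X \in \BornMeas$, and let $\A \subs \sigma X$ be a countable algebra which, for each $\mu \in MX$, is dense in $\sigma X$ for the pseudometric $|\mu|(E \triangle F)$. Then $\mu^+$, $\mu^-$ and $\|\mu\|$ are measurable functions of $\mu \in MX$.
\end{LemSub}
\begin{proof}
Approximating a Hahn decomposition, we find that $\mu^+(E) = \sup_{A \in \A}\mu(E \cap A)$.
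\end{proof}

\section{Small spaces: Kunen cardinals and Bochner integrals}

\begin{DefSub}
A cardinal $\theta$ is a \textit{Kunen cardinal} if every subset of $\theta \times \theta$ lies in the product sigma-algebra $\Pow\theta \otimes \Pow\theta$. We call a metric space \textit{small} if its density is a Kunen cardinal.
\end{DefSub}

\begin{RemSub} \label{rem:kunen}
Any cardinal below a Kunen cardinal is Kunen. The cardinal $\aleph_1$ is Kunen, and every Kunen cardinal is at most $\cc$. Under MA, and in particular under the continuum hypothesis, $\cc$ is Kunen. See \cite{Ku} and \cite[\S 1]{APR}.
\end{RemSub}

The next lemma collects known facts (compare \cite{T,MS}).

\begin{LemSub} \label{thm:small}
Let $Z$ and $Z'$ be small metric spaces.
\begin{enumerate}
\item $Z \times Z'$ is small, and its Borel sigma-algebra is the product of those of $Z$ and $Z'$.
\item Some countable family of Borel sets separates the points of $Z$.
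\item Every finite positive Borel measure on $Z$ is concentrated on a closed separable set.
\end{enumerate}
\end{LemSub}
\begin{proof}
Let $\theta$ be an infinite Kunen cardinal bounding both densities. By Stone's theorem, $Z$ has a base $\bigcup_{m \in \NN}\U_m$ in which each $\U_m$ consists of at most $\theta$ disjoint nonempty open sets. Let $p_m:Z \rightarrow \U_m \cup \{*\}$ send a point to the member containing it, or to $*$ if there is none. The inverse image under $p_m$ of any set is Borel. Choose $\U'_n$ and $p'_n$ likewise for $Z'$.

\textbf{(1).} The product has density at most $\theta$. An open set $G \subs Z \times Z'$ is the union, over $m$ and $n$, of the inverse images under $p_m \times p'_n$ of the sets $\{(U,U') \mid U \times U' \subs G\}$. These sets lie in the product of the two power sets, since $\theta$ is Kunen.

\textbf{(2).} As $\theta \lt \cc$, countably many subsets of $\U_m \cup \{*\}$ separate its points. The maps $p_m$ in turn separate the points of $Z$.

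\textbf{(3).} Every finite measure on $\Pow\theta$ is concentrated on a countable set. Otherwise there is a least $\lambda \lt \theta$ such that $\Pow\lambda$ carries a probability measure vanishing on singletons. All subsets of smaller cardinality are then null, and the measurable set $\{(\alpha,\beta) \mid \alpha < \beta < \lambda\}$ contradicts Fubini's theorem.

Applying this to the direct image along $p_m$, we see that the union of the null members of $\U_m$ is null. The complement of the union of all null basic sets is thus closed and conull. It meets only countably many basic sets, so it is separable.
\end{proof}

\begin{ThmSub} \label{thm:bochner}
A Banach space $Z$ has an $\MM$-structure with the Borel sigma-algebra of the norm if and only if $Z$ is small. In that case the Bochner integral $b_Z(\mu) = \int z\;d\mu(z)$ is such a structure.
\end{ThmSub}
\begin{proof}
\textbf{(i).} Let $Z$ be small. By \ref{thm:small} (3) each $\mu \in MZ$ is concentrated on a bounded separable set, so $b_Z(\mu)$ exists. Also $\varphi(b_Z(\mu)) = \int \varphi\;d\mu$ for $\varphi \in Z^*$. By \ref{thm:transfer} it suffices to show that $b_Z$ is measurable.

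Let $\psi:Z \rightarrow \RR$ be bounded and continuous. For a probability measure $\mu \in MZ$, the strong law of large numbers in separable Banach spaces \cite[7.10]{LT} gives
$$\psi(b_Z(\mu)) = \lim_n \int \psi\left(\frac{z_1 + \dots + z_n}{n}\right)\;d\mu^{\otimes n}\;.$$
By \ref{thm:small} (1), the integrand is measurable for the product sigma-algebra. The map $\mu \mapsto \mu^{\otimes n}(E)$ is measurable when $E$ is a measurable rectangle, and hence, by the $\pi$-$\lambda$ theorem, for every $E$ in that sigma-algebra. So each integral is a measurable function of $\mu$. Since such functions $\psi$ generate the Borel sigma-algebra, $b_Z$ is measurable on the probability measures.

Let $\A$ be the algebra generated by a family as in \ref{thm:small} (2). A countable separating family of Borel sets in a Polish space generates the Borel sigma-algebra \cite[\S\S 14, 15]{Ke}. Hence $\A$ satisfies the hypothesis of \ref{thm:jordan}, by \ref{thm:small} (3). Now
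$$b_Z(\mu) = \|\mu^+\|\,b_Z\!\left(\frac{\mu^+}{\|\mu^+\|}\right) - \|\mu^-\|\,b_Z\!\left(\frac{\mu^-}{\|\mu^-\|}\right),$$
where a term belonging to a zero measure is omitted. The vector space operations are measurable by \ref{thm:small} (1), so $b_Z$ is measurable.

\textbf{(ii).} Conversely, suppose that $Z$ has such a structure and has uncountable density $\theta$. Riesz's lemma gives unit vectors $z_\alpha$ $(\alpha < \theta)$ at mutual distances at least $1/2$. The vectors $z_\alpha + z_\beta/8$, indexed by $\theta \times \theta$, are at mutual distances at least $1/16$, so every set of them is closed. By \ref{rem:facts}, the injection $(\alpha,\beta) \mapsto z_\alpha + z_\beta/8$ is measurable for $\Pow\theta \otimes \Pow\theta$. Hence $\theta$ is Kunen.
\end{proof}

\section{The sufficient condition: Integrals tested by operators}

\begin{DefSub}
A \textit{test family} on a Banach space $X$ is a family $\T$ of operators $T:X \rightarrow Z_T$ into small Banach spaces which separates the points of $X$. We give each $Z_T$ its Borel sigma-algebra, and $X$ the initial sigma-algebra induced by $\T$. We say that $X$ \textit{has enough $\T$-integrals} if for each $\mu \in MX$ there is some $x \in X$, necessarily unique, such that
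$$Tx = b_{Z_T} \circ MT(\mu) \quad \text{for all } T \in \T\;.$$
\end{DefSub}

\begin{ThmSub} \label{thm:suff}
If $X$ has enough $\T$-integrals, then the map $c$ sending $\mu$ to this vector $x$ is an $\MM$-structure on $X$.
\end{ThmSub}
\begin{proof}
Each $T \circ c = b_{Z_T} \circ MT$ is measurable by \ref{thm:bochner}, so $c$ is measurable. Now apply \ref{thm:transfer}.
\end{proof}

\begin{ExaSub} \label{exa:tests}
For $\T = X^*$, having enough $\T$-integrals means having enough Pettis integrals \cite[13.5]{LW}, and we recover \cite[13.6]{LW}. If $X = E^*$ is any dual space, we may take $\T = E$, the required vector being the Gelfand integral $e \mapsto \int y(e)\;d\mu(y)$. Thus $\ell^\infty$ has an $\MM$-structure. If $X$ is small, we may take $\T = \{1_X\}$; this covers $C[0,\omega_1]$ and, under MA, $\ell^\infty/c_0$.
\end{ExaSub}

\begin{DefSub}
A \textit{presentation} of a Banach space $X$ is a nonempty family $\N$ of closed subspaces such that
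\begin{enumerate}
\item every countable subfamily of $\N$ has a lower bound in $\N$ under inclusion, and
\item the canonical map $X \rightarrow \varprojlim_{N \in \N}X/N$ to the limit of vector spaces is bijective.
\end{enumerate}
We write $q_N:X \rightarrow X/N$ for the quotient maps, and call the $X/N$ the \textit{quotients} of the presentation.
\end{DefSub}

\begin{PropSub} \label{thm:pres_suff}
If $X$ has a presentation $\N$ with small quotients, then $X$ has enough $\T$-integrals for $\T = \{q_N \mid N \in \N\}$.
\end{PropSub}
\begin{proof}
The $q_N$ separate points. Operators commute with Bochner integrals, so for $\mu \in MX$ the vectors $b_{X/N} \circ Mq_N(\mu)$ form an element of $\varprojlim X/N$. This element comes from some $x \in X$.
\end{proof}

\section{The necessary condition: Quotients of an $\MM$-algebra} \label{sec:nec}

Throughout this section $X$ is a Banach space with an arbitrary $\MM$-structure $c$.

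\begin{DefSub}
A countably generated sigma-algebra $\Sigma \subs \sigma X$ is \textit{stable} if for each $E \in \Sigma$ the set $c^{-1}(E)$ lies in the sigma-algebra generated by the maps $\Ev_F$ with $F \in \Sigma$. We write $x \sim_\Sigma y$ if no member of $\Sigma$ separates $x$ from $y$, and we put $N_\Sigma := \{x \mid x \sim_\Sigma 0\}$.
\end{DefSub}

\begin{LemSub} \label{thm:stable}
\begin{enumerate}
\item Every countable $\C \subs \sigma X$ is contained in a stable sigma-algebra.
\item If $\Sigma$ is stable and $\mu,\nu \in MX$ agree on $\Sigma$, then $c(\mu) \sim_\Sigma c(\nu)$.
\item If $\Sigma$ is stable, then $N_\Sigma$ is a closed subspace, its cosets are the classes of $\sim_\Sigma$, and $X/N_\Sigma$ has cardinality at most $\cc$.
\end{enumerate}
\end{LemSub}
\begin{proof}
\textbf{(1).} Each measurable subset of $MX$ lies in the sigma-algebra generated by countably many evaluation maps. So there are countable families $\C = \C_0 \subs \C_1 \subs \dots$ in $\sigma X$ such that for $E \in \C_k$, the set $c^{-1}(E)$ lies in the sigma-algebra generated by the $\Ev_F$ with $F \in \C_{k+1}$. Their union generates a stable sigma-algebra.

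\textbf{(2).} For $E \in \Sigma$, the set $c^{-1}(E)$ cannot separate $\mu$ from $\nu$.

\textbf{(3).} If $x \sim_\Sigma x'$ and $y \sim_\Sigma y'$, then $a\delta_x + b\delta_y$ and $a\delta_{x'} + b\delta_{y'}$ agree on $\Sigma$. Hence $ax + by \sim_\Sigma ax' + by'$ by (2). So $N_\Sigma$ is a subspace whose cosets are the classes. There are at most $\cc$ classes, since $\Sigma$ is countably generated.

Any $x$ in the closure of $N_\Sigma$ can be written as $\sum_{n \gt 1}2^{-n}y_n$ with $(y_n)$ a bounded sequence in $N_\Sigma$. The series $\mu = \sum_{n \gt 1} 2^{-n}\delta_{y_n}$ converges in some $M(B,X)$, on which $c$ is continuous, so $c(\mu) = x$. Since $\mu$ agrees with $\delta_0$ on $\Sigma$, we have $x \in N_\Sigma$ by (2).
\end{proof}

\begin{ThmSub} \label{thm:nec}
The subspaces $N_\Sigma$, with $\Sigma$ stable, form a presentation of $X$ whose quotients have density at most $\cc$.
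\end{ThmSub}
\begin{proof}
By \ref{thm:stable} (1), any countably many stable sigma-algebras lie in a single one, so the family has countable lower bounds. If $x \neq 0$ then $\delta_x \neq \delta_0$, because $c \circ \delta_X = 1_X$. Hence some measurable set separates $x$ from $0$, and $x \notin N_\Sigma$ for some stable $\Sigma$. So the canonical map is injective.

Now let $(x_\Sigma + N_\Sigma)_\Sigma$ be an element of the limit. The quotient norms of these cosets are bounded. Indeed, otherwise a sequence of them would tend to infinity, whereas all are dominated by the quotient norm at a common lower bound. We may thus choose all the $x_\Sigma$ in one ball $B$.

For $E \in \sigma X$ put $\mu(E) := \delta_{x_\Sigma}(E)$, where $\Sigma$ is any stable sigma-algebra containing $E$. This does not depend on $\Sigma$, since any two choices lie in a third and $\Sigma \subs \Sigma'$ implies $x_{\Sigma'} \sim_\Sigma x_\Sigma$. The set function $\mu$ is countably additive by \ref{thm:stable} (1), and it vanishes on measurable sets disjoint from $B$. So $\mu \in MX$. As $\mu$ agrees with $\delta_{x_\Sigma}$ on $\Sigma$, we have $c(\mu) \in x_\Sigma + N_\Sigma$ for every stable $\Sigma$. Hence the canonical map is surjective.
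\end{proof}

\section{Banach spaces with no $\MM$-structure}

We construct spaces $X \subs Y$ such that each element of $Y$ has a long sequence of truncations in $X$. An $\MM$-structure on $X$ would assign a generalized limit to each such sequence, and so would project $Y$ onto $X$.

\begin{DefSub}
Let $\theta \lt \cc^+$ be an uncountable regular cardinal, and let $\lambda$ be the least infinite cardinal with $2^\lambda \gt \theta$. Let $\Gamma$ be the set of binary sequences of length less than $\lambda$. Then $|\Gamma| < \theta$: if $\theta \lt \cc$ then $\Gamma$ is countable, and if $\theta = \cc^+$ then $\lambda \lt \cc$ and $|\Gamma| \lt \cc$. Choose distinct binary sequences $b_\eta$ $(\eta < \theta)$ of length $\lambda$.

For a binary sequence $t$ of length at most $\lambda$, let $u_t \in \ell^\infty(\Gamma)$ be the characteristic function of the set of proper initial segments of $t$. For $\alpha \lt \theta$, let $W_\alpha$ be the closed span of
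$$\{u_t \mid t \in \Gamma\} \cup \{u_{b_\eta} \mid \eta < \alpha\}\;.$$
Put $W := W_\theta$. Since $\theta$ is regular and uncountable, $W = \bigcup_{\alpha < \theta}W_\alpha$.

In the space of bounded functions $\theta \rightarrow W$ with the supremum norm, let $Y_\theta$ be the closed span of the functions
$$w\,1_{[\alpha,\beta)}\;, \qquad \alpha < \beta \lt \theta,\;\; w \in W_\alpha\;,$$
and let $X_\theta$ be the closed span of those with $\beta < \theta$.
\end{DefSub}

\begin{RemSub} \label{rem:trunc}
The space $X_\theta$ has density $\theta$. Every $f \in Y_\theta$ satisfies $f(\xi) \in W_\xi$ for all $\xi < \theta$. For $\alpha < \theta$, the truncation $\tau_\alpha f := f\,1_{[0,\alpha)}$ defines a contraction $\tau_\alpha:Y_\theta \rightarrow X_\theta$. Each $f \in X_\theta$ lies in the closed span of countably many generators, so $\tau_\alpha f = f$ for all sufficiently large $\alpha$.
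\end{RemSub}

\begin{LemSub} \label{thm:uncomplemented}
There is no bounded projection of $Y_\theta$ onto $X_\theta$.
\end{LemSub}
\begin{proof}
Suppose that $P$ is one. For $w \in W$ put $s(w) := (1 - P)(w\,1_{[\alpha,\theta)})$, where $\alpha < \theta$ is any ordinal with $w \in W_\alpha$. This does not depend on $\alpha$, since $1 - P$ vanishes on $X_\theta$. It defines an operator $s:W \rightarrow Y_\theta$, and for each $w$ we have $s(w)(\xi) = w$ for all sufficiently large $\xi$. As $|\Gamma| < \theta$, we can fix one $\xi < \theta$ with $s(u_t)(\xi) = u_t$ for all $t \in \Gamma$. Then the operator
$$D:W \rightarrow W\;,\qquad Dw := w - s(w)(\xi)$$
vanishes on $W_0$.

Given distinct $\eta_1,\dots,\eta_n$, choose $\gamma < \lambda$ such that the restrictions $t_k := b_{\eta_k}|\gamma$ are distinct. The vectors $u_{b_{\eta_k}} - u_{t_k}$ are characteristic functions of disjoint sets. Hence $\|\sum_k \pm Du_{b_{\eta_k}}\| \lt \|D\|$ for every choice of signs. It follows that for each $t \in \Gamma$, only countably many $\eta$ have $(Du_{b_\eta})(t) \neq 0$. Since $|\Gamma| < \theta$, there is some $\eta \gt \xi$ with $Du_{b_\eta} = 0$, and so
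$$u_{b_\eta} = s(u_{b_\eta})(\xi) \in W_\xi\;.$$
But each generator of $W_\xi$ vanishes at all sufficiently long proper initial segments of $b_\eta$, where $u_{b_\eta}$ takes the value $1$. So $u_{b_\eta}$ has distance at least $1$ from $W_\xi$, a contradiction.
\end{proof}

\begin{ThmSub} \label{thm:cplus}
For $\theta = \cc^+$, the space $X_\theta$ has no presentation with quotients of density at most $\cc$. Hence it has no $\MM$-structure.
\end{ThmSub}
\begin{proof}
\textbf{(i).} For each $\varphi \in X_\theta^*$ there is some $\alpha < \theta$ with $\varphi \circ \tau_\beta = \varphi \circ \tau_\alpha$ for all $\beta \gt \alpha$. Otherwise we could choose recursively $\aleph_1$ disjoint intervals $[\alpha_i,\beta_i)$ and vectors $f_i$ in the unit ball of $Y_\theta$ such that $g_i := \tau_{\beta_i}f_i - \tau_{\alpha_i}f_i$ has $\varphi(g_i) > 0$. Finite sums of distinct $g_i$ have norm at most $1$, so $\sum_i \varphi(g_i) \lt \|\varphi\|$. This is impossible for uncountably many positive terms.

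\textbf{(ii).} Suppose that $\N$ is such a presentation. Each $N \in \N$ is the intersection of the kernels of at most $\cc$ functionals. By (i) there is some $\alpha_N < \theta$ with $q_N \circ \tau_\beta = q_N \circ \tau_{\alpha_N}$ for all $\beta \gt \alpha_N$. For $f \in Y_\theta$ the vectors $q_N(\tau_{\alpha_N}f)$ therefore form an element of $\varprojlim X_\theta/N$, and so determine a vector $Pf \in X_\theta$. The map $P$ is linear, and it fixes $X_\theta$ by \ref{rem:trunc}. It has closed graph, since each $q_N \circ P = q_N \circ \tau_{\alpha_N}$ is bounded. This contradicts \ref{thm:uncomplemented}. The last assertion follows from \ref{thm:nec}.
\end{proof}

\begin{RemSub}
An uncountable cardinal $\theta$ is \textit{real-valued measurable} if $\Pow\theta$ carries a $\theta$-additive probability measure vanishing on singletons. Such a cardinal is regular. By a theorem of Solovay, if ZFC is consistent with a measurable cardinal, then it is consistent with $\cc$ being real-valued measurable. See \cite[Chapters 10, 22]{J}.
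\end{RemSub}

\begin{ThmSub} \label{thm:rvm}
If $\theta \lt \cc$ is real-valued measurable, then $X_\theta$ has no $\MM$-structure.
\end{ThmSub}
\begin{proof}
Let $m$ be a measure as above, and suppose that $c$ is an $\MM$-structure. Regard $\theta$ as an object of $\BornMeas$ in which all subsets are measurable and bounded. For $f \in Y_\theta$, the map $\alpha \mapsto \tau_\alpha f$ is then a morphism $\theta \rightarrow X_\theta$, so we may put
$$Pf := \int_{\alpha \in \theta}\tau_\alpha f\;dm\;.$$
By \ref{rem:facts}, $P$ is linear. It is bounded, since $c$ is bounded on the probability measures supported by the unit ball. If $f \in X_\theta$, then $\tau_\alpha f = f$ for $m$-almost all $\alpha$, so $Pf = c(\delta_f) = f$. This contradicts \ref{thm:uncomplemented}.
\end{proof}

\section{The Banach spaces that are $\MM$-algebras}

\begin{ThmSub} \label{thm:main}
For a Banach space $X$, each of the following conditions implies the next:
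\begin{enumerate}
\item $X$ has a presentation with small quotients;
\item $X$ has enough $\T$-integrals for some test family $\T$;
\item $X$ has an $\MM$-structure;
\item $X$ has a presentation with quotients of density at most $\cc$.
\end{enumerate}
If $\cc$ is a Kunen cardinal, and in particular under MA, all four are equivalent. If there is a real-valued measurable cardinal $\theta \lt \cc$, then (4) does not imply (3).
\end{ThmSub}
\begin{proof}
The three implications are \ref{thm:pres_suff}, \ref{thm:suff} and \ref{thm:nec}. If $\cc$ is Kunen, then (4) is the same as (1). For the last assertion, $X_\theta$ satisfies (4) with $\N = \{0\}$, and it fails (3) by \ref{thm:rvm}.
\end{proof}

\begin{CorSub} \label{thm:density}
\begin{enumerate}
\item Every Banach space of density at most $\aleph_1$ has an $\MM$-structure.
\item Some Banach space of density $\cc^+$ has no $\MM$-structure.
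\item The statement that every Banach space of density at most $\cc$ has an $\MM$-structure is true under MA, and false if there is a real-valued measurable cardinal $\theta \lt \cc$.
\end{enumerate}
\end{CorSub}
\begin{proof}
Combine \ref{rem:kunen}, \ref{thm:bochner}, \ref{thm:cplus} and \ref{thm:rvm}.
\end{proof}

\begin{RemSub}
Under the continuum hypothesis $\cc^+ = \aleph_2$, so ZFC does not prove (1) with $\aleph_2$ in place of $\aleph_1$. By (3), it does not prove that there is a counterexample of density at most $\cc$ either.
\end{RemSub}

By \ref{exa:tests}, the hypothesis of \cite[13.6]{LW} is not necessary for the existence of an $\MM$-structure. It may fail to be necessary even when we insist on the weak sigma-algebra, which is the one generated by $X^*$.

\begin{ExaSub} \label{exa:converse}
Let $\theta \lt \cc$ be real-valued measurable, with measure $m$, and give $X = \ell^1(\theta)$ the weak sigma-algebra. As is well known, the map $\alpha \mapsto e_\alpha$ has no Pettis integral with respect to $m$: its coordinates would all vanish and yet have sum $1$. We claim that nevertheless $c(\mu) := (\int x_\alpha\;d\mu(x))_{\alpha < \theta}$ is an $\MM$-structure.

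By \ref{thm:transfer}, applied to the coordinate functionals, it suffices to show that $\varphi \circ c$ is measurable for each $\varphi \in \ell^\infty(\theta)$. Identify $\theta$ with a subset of $2^\NN$. The formula $\nu_\mu(A) := \int \langle \varphi 1_A,x\rangle\;d\mu(x)$ defines a finite signed Borel measure on $2^\NN$, and $\nu_\mu(A)$ is measurable in $\mu$ for each $A$. Let $g_k:\RR \rightarrow \RR$ be continuous, with $|g_k(a)| \lt |a|$, with $g_k(a) = 0$ for $|a| \lt 1/k$, and with $g_k(a) = a$ for $|a| \gt 2/k$. Writing $[s]$ for the cylinder determined by a word $s$, we have
$$\varphi(c(\mu)) = \sum_{z \in 2^\NN}\nu_\mu(\{z\}) = \lim_k\,\lim_n \sum_{s \in 2^n}g_k(\nu_\mu([s]))\;.$$
Indeed, by compactness, for large $n$ the only cylinders that contribute are those containing one of the finitely many atoms of absolute mass at least $1/k$. So the inner limit is $\sum_z g_k(\nu_\mu(\{z\}))$. The right-hand side is measurable in $\mu$, as needed.
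\end{ExaSub}

\begin{RemSub}
We do not know whether a large cardinal is needed for Example \ref{exa:converse}, or for the failure of (4)$\Rightarrow$(3) in Theorem \ref{thm:main}.
\end{RemSub}

\section{An $\MM$-algebra with no scalar homomorphisms} \label{sec:exotic}

In the algebras of Theorem \ref{thm:suff}, the maps $\varphi \circ T$ with $T \in \T$ and $\varphi \in Z_T^*$ are $\MM$-homomorphisms to $\RR$, and they separate points. We now construct an algebra at the opposite extreme. It is a quotient of a free algebra, by relations which force any homomorphism to identify limits in probability. The following form of Blackwell's theorem \cite{Bl} will show that this is impossible. Write $K := 2^\NN$.

\begin{LemSub} \label{thm:blackwell}
Let $A \subs K$ be a nonmeagre Borel set, and let $i \in \{0,1\}$. There is a Borel probability measure $\rho$ on $K$ with $\rho(A) = 1$ and $\rho\{z \mid z_j \neq i\} \rightarrow 0$ as $j \rightarrow \infty$.
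\end{LemSub}
\begin{proof}
There are a word $s$ and a decreasing sequence of dense open sets $G_k$ with $[s] \cap \bigcap_k G_k \subs A$. Partition the coordinates beyond $s$ into consecutive finite intervals $I_k$, with words $w_k \in 2^{I_k}$ such that $z|I_k = w_k$ implies $z \in G_k$. This can be done recursively, since at each stage there are only finitely many prefixes to consider.

Group the indices $k$ into consecutive blocks of lengths $1,2,3,\dots$, and choose one index from each block, uniformly and independently. Let $z$ begin with $s$, agree with $w_k$ for each chosen $k$, and equal $i$ elsewhere. Then $z \in A$. If $j \in I_k$ with $k$ in the $n$-th block, then $z_j \neq i$ with probability at most $1/n$. Let $\rho$ be the law of $z$.
\end{proof}

\begin{DefSub}
Let $\Omega := \bigsqcup_{n \gt 0}K^n$ be the standard Borel space of finite sequences in $K$, with all subsets bounded. Then $M\Omega$ is the Banach lattice of all finite signed Borel measures on $\Omega$, with its norm bornology. Let $\pi:\Omega \rightarrow \Omega$ delete the last entry of a sequence and fix the empty sequence $\varnothing$, and write $\pi_* = M\pi$.

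For $i \in \{0,1\}$ and $j \in \NN$, let $D_{ij} \subs \Omega$ consist of $\varnothing$ and all sequences whose last entry $z$ has $z_j \neq i$. Put
$$p_i(\nu) := \limsup_j |\nu|(D_{ij})\;,\qquad B_i := \{\nu \in M\Omega \mid p_i(\nu) = 0\}\;.$$
Since $p_i$ is a lattice seminorm bounded by the norm, $B_i$ is a closed ideal. Closed ideals in a Banach lattice with order continuous norm are projection bands \cite[\S 2.4]{MN}; let $P_i$ be the band projection onto $B_i$. As $D_{0j} \cup D_{1j} = \Omega$, we have $B_0 \cap B_1 = 0$. So $J := 1 - P_0 - P_1$ is a band projection too, and
$$R := J + \pi_* \circ P_1$$
is a linear contraction on $M\Omega$.
\end{DefSub}

\begin{LemSub} \label{thm:bands}
The maps $P_0$, $P_1$ and $R$ are measurable.
\end{LemSub}
\begin{proof}
Let $\A$ be a countable algebra generating $\sigma\Omega$, and write $\mu|_A$ for the measure $\mu(A \cap -)$. We claim that for $\mu \gt 0$,
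\begin{equation} \label{eq:band}
\|P_i\mu\| = \lim_k\;\sup\{\mu(A) \mid A \in \A,\;\; p_i(\mu|_A) < 1/k\}\;.
\end{equation}
Call the right-hand side $r$. We have $P_i\mu = \mu|_H$ for some Borel set $H$, and $p_i(\mu|_A) \lt \mu(A \triangle H)$. Approximating $H$ by members of $\A$ gives $\|P_i\mu\| \lt r$.

Conversely, choose $A_k \in \A$ with $p_i(\mu|_{A_k}) < 1/k$ and $\mu(A_k) \rightarrow r$. A subsequence of $(1_{A_k})$ converges weakly in $L^2(\mu)$ to some $g$ with $0 \lt g \lt 1$. By Mazur's theorem, $g$ is a norm limit of convex combinations of arbitrarily late terms. Hence $p_i(g\mu) = 0$ and $\|g\mu\| = r$. So $g\mu \lt P_i\mu$, which proves \eqref{eq:band}.

The right-hand side of \eqref{eq:band} is measurable in $\mu$. Band projections commute, so for signed $\mu$ we have
$$(P_i\mu)(E) = \|P_i(\mu^+|_E)\| - \|P_i(\mu^-|_E)\|\;.$$
By \ref{thm:jordan}, $P_i$ is measurable, and hence so is $R$.
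\end{proof}

\begin{LemSub} \label{thm:Q}
The limit $Q\mu := \lim_k R^k\mu$ exists in norm for every $\mu \in M\Omega$. It defines a measurable linear contraction with $Q^2 = Q$, $QR = Q$ and $Q\delta_\varnothing = \delta_\varnothing$. Moreover,
$$Q \circ \kappa_\Omega = Q \circ \kappa_\Omega \circ MQ\;.$$
\end{LemSub}
\begin{proof}
\textbf{(i).} Members of $B_i$ give no mass to $\varnothing$, so $R\delta_\varnothing = \delta_\varnothing$. Also $RJ = J$. If $\mu$ is concentrated on $K^n$ with $n \gt 1$, then $\pi_*P_1\mu$ is concentrated on $K^{n-1}$, and
$$R^k\mu = J\mu + R^{k-1}(\pi_*P_1\mu) \qquad (k \gt 1)\;.$$
By induction on $n$, the sequence $R^k\mu$ is constant for $k \gt n$. Such measures span a dense subspace, and the $R^k$ are contractions, so $R^k\mu$ converges for every $\mu$. The limit satisfies $QR = RQ = Q$, hence $Q^2 = Q$, and it is measurable by \ref{thm:bands}.

\textbf{(ii).} Let $\M \in MM\Omega$. For a morphism $F:M\Omega \rightarrow M\Omega$, the integral $\int F\;d\M = \kappa_\Omega \circ MF(\M)$ is the measure $E \mapsto \int (F\mu)(E)\;d\M(\mu)$. Consequently
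\begin{equation} \label{eq:estimate}
\left|\int F\;d\M\right|(E) \lt \int |F\mu|(E)\;d|\M|(\mu)\;.
\end{equation}
Fix $l \gt 0$ and put $\nu_i := \int P_iR^l\;d\M$. By \eqref{eq:estimate} with $E = D_{ij}$ and the Bounded Convergence Theorem, $\nu_i \in B_i$. Since $1 - R = P_0 + P_1 - \pi_*P_1$, and $\pi_*$ commutes with these integrals,
$$\int (R^l - R^{l+1})\;d\M = \nu_0 + \nu_1 - \pi_*\nu_1 = (1 - R)(\nu_0 + \nu_1)\;.$$
This vector is annihilated by $Q$. Summing over $l < k$ gives $Q(\kappa_\Omega(\M)) = Q(\int R^k\;d\M)$ for all $k$. Finally, $\int R^k\;d\M \rightarrow \int Q\;d\M$ in norm, by \eqref{eq:estimate} with $E = \Omega$ and the Bounded Convergence Theorem.
\end{proof}

\begin{ThmSub} \label{thm:exotic}
There is a nonzero Banach space $X$ with an $\MM$-structure such that $\sigma X$ is standard Borel and the only $\MM$-homomorphism $X \rightarrow \RR$ is $0$.
\end{ThmSub}
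\begin{proof}
\textbf{(i).} Let $X := \{\mu \in M\Omega \mid Q\mu = \mu\}$, a closed subspace containing $\delta_\varnothing$, with the trace sigma-algebra. The finite positive measures on $\Omega$ form a standard Borel space \cite[\S 17.E]{Ke}. By \ref{thm:jordan}, the Jordan decomposition identifies $M\Omega$ with the Borel set of pairs $(\mu,\nu)$ of such measures satisfying $\|\mu - \nu\| = \|\mu\| + \|\nu\|$. So $M\Omega$ is standard Borel, and hence so is its measurable subset $X$.

\textbf{(ii).} Let $\iota:X \rightarrow M\Omega$ be the inclusion, and let $q:M\Omega \rightarrow X$ be the corestriction of $Q$. Define a linear morphism
$$c := q \circ \kappa_\Omega \circ M\iota\;:\;MX \rightarrow X\;.$$
Then $c \circ \delta_X = q \circ \iota = 1_X$. By \ref{thm:Q} we have $c \circ Mq = q \circ \kappa_\Omega$, and therefore
$$c \circ Mc = q \circ \kappa_\Omega \circ M\kappa_\Omega \circ MM\iota = q \circ \kappa_\Omega \circ \kappa_{M\Omega} \circ MM\iota = c \circ \kappa_X\;.$$
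So $c$ is an $\MM$-structure, and $q$ is a surjective $\MM$-homomorphism.

\textbf{(iii).} Let $\varphi:X \rightarrow \RR$ be an $\MM$-homomorphism. Then $\varphi \circ q$ is a homomorphism on a free algebra, so
$$\varphi(q\mu) = \int f\;d\mu$$
for the bounded Borel function $f := \varphi \circ q \circ \delta_\Omega$. It suffices to show that $f = 0$. Suppose that $f(t) \neq 0$ for some $t \in \Omega$; after scaling, $f(t) = 1$. For $z \in K$ let $tz$ be the sequence $t$ followed by $z$, and put $g(z) := f(tz)$.

Let $\rho$ be a probability measure on $K$ with $\rho\{z_j \neq i\} \rightarrow 0$. Its direct image $\nu$ along $z \mapsto tz$ lies in $B_i$. Hence $R\nu = 0$ if $i = 0$, and $R\nu = \pi_*\nu = \delta_t$ if $i = 1$. Since $q \circ R = q$, in either case
$$\int g\;d\rho = \varphi(q\nu) = i\;.$$
Now one of the Borel sets $\{g \gt 1/2\}$ and $\{g < 1/2\}$ is nonmeagre. If it is the first, then \ref{thm:blackwell} with $i = 0$ gives such a $\rho$ with $\int g\;d\rho \gt 1/2$. If it is the second, then \ref{thm:blackwell} with $i = 1$ gives one with $\int g\;d\rho < 1/2$. Both are contradictions.
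\end{proof}

\begin{CorSub}
The Giry monad has an algebra $C$, standard as a Borel space, which is a convex subset of a Banach space with more than one point, and on which every homomorphism $C \rightarrow [0,\infty]$ is constant.
\end{CorSub}
\begin{proof}
Let $C$ be the open unit ball of the space $X$ of \ref{thm:exotic}, which is measurable by \ref{thm:jordan}. For a probability measure $\M$ on $C$, we have $\|c(\M)\| \lt \int \|x\|\;d\M < 1$ by \eqref{eq:estimate}. So $c$ restricts to a Giry algebra structure on $C$.

Let $\psi:C \rightarrow [0,\infty]$ be measurable, with $\psi(c(\M)) = \int \psi\;d\M$ for all such $\M$. In particular $\psi$ is affine. Suppose that $\psi(x) = \infty$ for some $x$. Every point of $C$ is a proper convex combination of $x$ and a point of $C$, so $\psi$ is identically $\infty$.

Otherwise $\psi - \psi(0)$ extends to a measurable linear functional $\varphi$ on $X$, which is bounded because it is bounded below on $C$. By scaling and the Jordan decomposition, $\varphi$ is an $\MM$-homomorphism. Hence $\varphi = 0$.
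\end{proof}

\end{document}
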